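\documentclass[12pt]{iopart}

\usepackage{bm}
\usepackage{amssymb}

\begin{document}
\title{Skyrmion-based artificial neuron with an absolute refractory period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Magnetic skyrmions can imitate the leak, integrate and fire functions of a neuron, and a biskyrmion adds a refractory period. However, a stronger input overcomes that refractory period, and the device falls silent under a constant current. Here we predict a neuron that has neither restriction and needs no reset circuit. A single skyrmion moves in a ring whose energy landscape and spin injection are patterned along logarithmic spirals set by the skyrmion Hall angle. For this pattern, the two-dimensional Thiele equation gives an exact closed equation for the membrane potential, whatever the edge force. We prove that, for inputs of any amplitude, sign and waveform, all spikes have the same duration and are separated by at least a fixed refractory time. A constant current produces periodic firing at a rate that saturates at the inverse of this time. One choice of pattern reproduces the leaky integrate-and-fire model, including its reset and dead time. We also derive bounds for imperfect patterns and for thermal noise; the thermal bounds are again independent of the input. All results are analytical and hold within the Thiele description.
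\end{abstract}

\newpage
\section{Introduction}
Spiking neural networks encode information in the timing of short pulses, and their efficient realization calls for devices that behave like neurons by virtue of their own physics~\cite{markovic}. Magnetic skyrmions are candidates for this task because they are small, stable and mobile under electric currents~\cite{nagaosa}.

A biological neuron accumulates inputs (integrate), forgets them over time (leak) and emits a standardized spike once a threshold is passed (fire)~\cite{gerstner}. The spike is followed by an \emph{absolute} refractory period, in which no stimulus can trigger another spike, and by a \emph{relative} refractory period, in which the threshold is raised. Under a sustained stimulus, many neurons fire periodically (tonic firing), and the absolute refractory period limits their rate.

In the skyrmion neuron of Li \emph{et al}~\cite{li}, the position of the skyrmion represents the membrane potential of a leaky integrate-and-fire (LIF) unit. De Assis, Mertig and G\"obel added refractoriness by using a biskyrmion, whose two subskyrmions separate and reunite along different paths~\cite{biskyrmion}. They point out that this refractory period is absolute only for pulses of equal amplitude and that a larger current makes the device fire again. An uninterrupted pulse train produces a short burst followed by silence.

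Refractoriness has also been simulated in antiferromagnetic oscillators~\cite{bradley} and magnetic tunnel junctions~\cite{rodrigues,louis}, for selected input pulses. Synthetic antiferromagnets have been shown experimentally to reset themselves after the input is removed~\cite{wang,sekh}. Other designs impose the reset or the refractory state through additional circuitry~\cite{das,adebunmi}. To our knowledge, no magnetic neuron has been shown to possess an intrinsic refractory period that holds for all input amplitudes.

Here, we present such a neuron. The input pushes a skyrmion up an energy ramp that occupies part of a ring. Beyond the crest, the skyrmion enters a return lane that receives no spin current. The stored energy carries it past the detector and back to the foot of the ramp. The main difficulty is the gyroscopic force: It displaces the skyrmion towards the edge by an input-dependent amount and converts the edge force into motion along the ring. The timing would therefore still depend on the input. We remove this dependence exactly by a spiral pattern. Within the Thiele equation~\cite{thiele}, we then prove absolute and relative refractoriness, all-or-none spikes and tonic firing. We also show that no choice of static potential gives the uniformly driven biskyrmion a non-zero firing rate under constant current.

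Several ingredients are taken from earlier work. A radial current drives Bloch skyrmions around a Corbino disk~\cite{corbino}. The shape of a trajectory under a purely radial force is independent of that force~\cite{nanoring}. A quadratic anisotropy profile makes a skyrmion a leaky integrator~\cite{rc}, and sawtooth anisotropy profiles have been proposed for skyrmion neurons on tracks~\cite{sawtooth}. Representing a neuron by a point on a circle, with an input coupling that vanishes at the spike, is familiar from the theta model~\cite{theta}. The new elements are the spiral pattern with its undriven lane, the resulting exact neuron equation, and the guarantees for arbitrary inputs.

\section{Modeled system \& Methods}
We consider one Bloch skyrmion in a ferromagnetic ring on a heavy-metal disk. Its core has polar coordinates $(r,\varphi)$ and is held by the edges within $r_-\le r\le r_+$ (see Appendix B). The mean radius is $R$ and the circumference is $L=2\pi R$. The input current flows radially through the heavy metal, so that the spin-orbit torque (SOT) exerts an azimuthal force~\cite{corbino}. Under part of the ring, a thin insulating spacer blocks the spin injection.

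We use the Thiele equation with the coefficients of reference~\cite{biskyrmion},
\begin{equation}
g\,\bm{e}_z\times\bm{v}+\eta\,\bm{v}=\bm{F},\qquad
\bm{F}=-\nabla U+\bm{F}_\mathrm{SOT}+F_\mathrm{rad}\,\bm{e}_r .
\label{eq:thiele}
\end{equation}
Here $g=4\pi bN_\mathrm{Sk}$, $\eta=\alpha bD_0$ and $b=M_sd_z/\gamma_e$, with the topological charge $N_\mathrm{Sk}$, Gilbert damping $\alpha$, dissipative coefficient $D_0$, saturation magnetization $M_s$, film thickness $d_z$ and gyromagnetic ratio $\gamma_e$. The potential $U$ is written into the film, for example through the anisotropy.

The radial force $F_\mathrm{rad}$ may depend on position and time in any way. It contains the edge repulsion and every other axially symmetric contribution to the skyrmion energy. For an axially symmetric current distribution, this includes the contributions of the Oersted field and of Joule heating.

The device is patterned in terms of the coordinate
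\begin{equation}
u=R\left(\varphi+\frac{g}{\eta}\ln\frac{r}{R}\right),
\label{eq:u}
\end{equation}
which will serve as the membrane potential. We follow $\varphi$ continuously, so that $u$ grows by $L$ per lap. The lines of constant $u$ are logarithmic spirals, which we call Hall lines. The potential and the drive, both averaged over the skyrmion profile, are chosen as
\begin{equation}
U=\frac{r^2}{R^2}\,V(u),\qquad
\bm{F}_\mathrm{SOT}\cdot\bm{e}_\varphi=\frac{r}{R}\,\chi(u)\,f(t).
\label{eq:pattern}
\end{equation}
The functions $V$ and $\chi$ have period $L$, and $\chi$ describes the transparency for the spin current. The input is $f=\hbar\Theta_\mathrm{SH}I_0\,j/2e$, where $j(t)$ is the current density at $r=R$, $\Theta_\mathrm{SH}$ the spin Hall angle and $I_0$ the torque coefficient of the skyrmion. The factor $r/R$ corresponds to a radially tapered heavy metal; we will see that it is dispensable. We allow any input $f(t)$ that is integrable over finite times.

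We write $h=-\mathrm{d}V/\mathrm{d}u$, take $h$ and $\chi$ to be Lipschitz continuous, and impose three design rules.
\begin{itemize}
\item[(D1)] In each period, $V$ has exactly two stationary points: a minimum at $u=0$ (rest) and a maximum at $u=u_c$ (crest).
\item[(D2)] On the return lane $u_1\le u\le u_2$, where $0<u_c<u_1<u_2<L$, we have $\chi=0$ and a constant force $h=F_0>0$.
\item[(D3)] On the rest of the ring, called the input window, $\chi>0$.
\end{itemize}
An explicit pattern is given in Appendix A. The lane has length $\ell=u_2-u_1$, and $V$ drops by $\Delta=F_0\ell$ along it. The detector, for instance a tunnel junction, covers a band $u_d\le u\le u_d+\ell_d$ in the interior of the lane. As in reference~\cite{biskyrmion}, the neuron fires when the core enters the detector.

\section{Results \& Discussion}
The behavior of the device is governed by the time that the skyrmion needs for the return lane,
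\begin{equation}
t_\mathrm{ref}=\frac{\ell}{v_0}=\frac{\eta\,\ell^2}{\Delta},\qquad v_0=\frac{F_0}{\eta}.
\label{eq:tref}
\end{equation}
We begin with the response to a constant current and derive it from the Thiele equation. We then treat arbitrary inputs and, finally, imperfections and noise.

\subsection{Skyrmion motion under constant spin-orbit torque.}
A weak constant input shifts the skyrmion from rest to a new equilibrium on the ramp. Above the threshold
\begin{equation}
f_\mathrm{th}=\max_{0\le u\le u_c}\frac{-h(u)}{\chi(u)},
\label{eq:fth}
\end{equation}
the skyrmion circulates indefinitely and fires once per lap. The interspike interval is
\begin{equation}
t_\mathrm{ISI}(f)=t_\mathrm{ref}+\eta\int_{u_2-L}^{u_1}\frac{\mathrm{d}u}{h(u)+\chi(u)f}.
\label{eq:period}
\end{equation}
This holds from the first spike onwards, even if the radial motion has not settled. With increasing current, the firing rate rises continuously from zero and saturates at $1/t_\mathrm{ref}$. These statements are derived in the next section.

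The biskyrmion neuron cannot behave in this way. In the Thiele model of reference~\cite{biskyrmion}, the two subskyrmions experience uniform forces $\pm f\bm{e}_y$. Let $U(\bm{r}_1,\bm{r}_2)$ be any static energy that is bounded from below, including the edge and pair interactions. For constant $f$, both forces derive from $H=U-f(y_1-y_2)$, which has a lower bound $H_\mathrm{min}$ in a finite sample. The gyroscopic force does no work, so
\begin{equation}
\frac{\mathrm{d}H}{\mathrm{d}t}=-\eta\left(|\bm{v}_1|^2+|\bm{v}_2|^2\right).
\end{equation}
By the Cauchy--Schwarz inequality, either skyrmion travels at most the distance $\sqrt{t\,[H(0)-H_\mathrm{min}]/\eta}$ up to time $t$. Switching a detector from its off level to its on level requires some displacement $\delta>0$. The number of spikes therefore obeys
\begin{equation}
n(t)\le 1+\frac{1}{\delta}\sqrt{\frac{t\,[H(0)-H_\mathrm{min}]}{\eta}},
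\end{equation}
and the mean rate $n(t)/t$ tends to zero. The argument applies to any number of rigid skyrmions under a uniform drive, in a finite sample of any shape. The ring avoids it because the SOT force has a non-zero circulation and supplies energy in every lap.

\subsection{Exact reduction of the Thiele equation.}
In polar components, equation~(\ref{eq:thiele}) reads
\begin{equation}
\eta\,\dot r-g\,r\dot\varphi=F_r,\qquad g\,\dot r+\eta\,r\dot\varphi=F_\varphi .
\label{eq:polar}
\end{equation}
The velocity along the ring, $r\dot\varphi=(\eta F_\varphi-gF_r)/(g^2+\eta^2)$, depends on the radial force. The angle $\varphi$ is therefore not a suitable membrane potential. In contrast, differentiating equation~(\ref{eq:u}) gives
\begin{equation}
\eta\,\dot u=\frac{R}{r}\left(\eta\,r\dot\varphi+g\,\dot r\right)=\frac{R}{r}\,F_\varphi .
\label{eq:identity}
\end{equation}
A radial force only moves the skyrmion along a Hall line. This is the ring counterpart of the observation that forces across a straight strip move a skyrmion only along the Hall direction~\cite{biskyrmion}.

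For the pattern~(\ref{eq:pattern}), $\partial_\varphi u=R$ implies $-r^{-1}\partial_\varphi U=(r/R)\,h(u)$. Hence $F_\varphi=(r/R)(h+\chi f)$, the radius cancels, and
\begin{equation}
\eta\,\dot u=h(u)+\chi(u)\,f(t).
\label{eq:neuron}
\end{equation}
We have not assumed a narrow ring, a small Hall angle or a slowly varying input. Since $h$ and $\chi$ are Lipschitz continuous, equation~(\ref{eq:neuron}) has a unique solution for every input.

We can now derive the response to a constant current. Let $u^*$ be a point at which the maximum in equation~(\ref{eq:fth}) is attained. If $f\le f_\mathrm{th}$, then $\dot u\le0$ at $u^*$. A skyrmion starting from rest cannot pass this point and never fires.

If $f>f_\mathrm{th}$, then $h+\chi f$ is positive on $[0,u_c]$ by the definition of $f_\mathrm{th}$. It is also positive on $(u_c,L)$, where $h>0$ and $\chi\ge0$. Separating variables over one lap gives equation~(\ref{eq:period}). Its integrand decreases monotonically to zero as $f\to\infty$, because $\chi>0$ in the window. Thus $t_\mathrm{ISI}$ decreases to $t_\mathrm{ref}$. At $f=f_\mathrm{th}$, the denominator is at most a constant times $|u-u^*|$, so $t_\mathrm{ISI}$ diverges as the threshold is approached from above.

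\subsection{Neuronal dynamics for arbitrary inputs.}
Our main result is the following. \emph{For every input $f(t)$, the device fires exactly once per lap, each spike lasts for the time $\ell_d/v_0$, and the onsets of consecutive spikes satisfy}
\begin{equation}
t_{n+1}-t_n\ge t_\mathrm{ref}.
\label{eq:absolute}
\end{equation}

To prove this, we note that equation~(\ref{eq:neuron}) becomes $\dot u=v_0>0$ on each copy $[u_1+nL,u_2+nL]$ of the lane, whatever the value of $f$. The continuous function $u(t)$ can therefore cross each copy only in the forward direction, and only once. It passes the detector at the speed $v_0$, which fixes the duration of the spike. Between two onsets, $u$ advances from $u_d+nL$ to $u_d+(n+1)L$. It must cover the remaining length $u_2-u_d$ of one lane and the initial length $u_d-u_1$ of the next. These add up to $\ell$ and are covered at the speed $v_0$, which proves equation~(\ref{eq:absolute}). The bound is sharp, since large constant currents approach it.

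The remaining neuronal functions also follow from equation~(\ref{eq:neuron}). In the window, a positive input raises $\dot u$ and a negative input lowers it (integration and inhibition). Without input, every state with $u_c-L<u<u_c$ relaxes monotonically to $u=0$ (leak). Once $u>u_c$, the spike occurs even if the input is switched off, and once $u\ge u_1$, no input can prevent or delay it (all-or-none firing). The skyrmion always leaves the lane at the same value of $u$, so the reset erases the dependence of $u$ on earlier inputs. The current does not have to be interrupted for this.

The absolute refractory period is followed by a relative one. Consider a positive test pulse of area $P=\int f\,\mathrm{d}t$, applied while the skyrmion is in the window $u_2-L<u<u_1$. The variable $\Pi(u)=\eta\int_0^u\mathrm{d}u'/\chi(u')$ obeys $\dot\Pi=f+h/\chi$. It maps the window onto the whole real line, because $\chi$ is Lipschitz continuous and vanishes at both ends. In the limit of a short pulse, $\Pi$ therefore jumps by $P$. Starting from $u<u_c$, the neuron fires if $P$ exceeds
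\begin{equation}
P_\mathrm{th}(u)=\eta\int_u^{u_c}\frac{\mathrm{d}u'}{\chi(u')}.
\end{equation}
After a spike, $u$ relaxes from $u_2-L<0$ towards zero, and $P_\mathrm{th}$ falls monotonically from infinity to its resting value. This is the biological sequence of absolute and relative refractoriness. An excitatory input that starts from rest and stays below the crest leaves $u\ge0$ and can only lower $P_\mathrm{th}$. Unlike in the biskyrmion device, it does not cause refractoriness.

No bound like equation~(\ref{eq:absolute}) holds in the Thiele model of the biskyrmion neuron. A pulse of area $P$ displaces the detected subskyrmion by $P\,(g,\eta)/(g^2+\eta^2)$, up to a contribution of the static forces that vanishes with the pulse duration. This displacement has a component normal to the detector boundary $x=x_d$. Short pulses of alternating sign can thus move the skyrmion out of and into the detector arbitrarily quickly.

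Nor does such a bound hold for the antiferromagnetic neuron of reference~\cite{bradley}. It obeys $\ddot\phi/\omega_\mathrm{ex}+\alpha\dot\phi+(\omega_e/2)\sin2\phi=\sigma I$, with positive material constants $\omega_\mathrm{ex},\alpha,\omega_e,\sigma$, and emits one spike per advance of $\phi$ by $\pi$. Averaging over time at constant current $I$ gives a rate of at least $(\sigma I-\omega_e/2)/\pi\alpha$, which grows without limit.

\subsection{Imperfect patterns and thermal noise.}
The precise form~(\ref{eq:pattern}) makes the timing exact, but the absolute refractory period does not depend on it. If the heavy metal is not tapered, $j\propto1/r$ and $f$ is replaced by $(R/r)^2f$ in equation~(\ref{eq:neuron}). This is just another input waveform, so equation~(\ref{eq:absolute}) and the spike duration are unchanged.

More generally, the potential may contain disorder, and the dissipative and torque tensors may be anisotropic and depend on position. The latter describes a skyrmion that deforms near an edge, as observed in reference~\cite{biskyrmion}. In Appendix C we show that Hall lines still exist and that their label obeys
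\begin{equation}
\dot u=A(\bm{r})+C(\bm{r})f(t),
\label{eq:general}
\end{equation}
again with no contribution from radial forces. Suppose that $0<v_-\le A\le v_+$ and $|C|\le\epsilon$ on some band of length $\ell$ between two Hall lines. Here $\epsilon$ measures any residual coupling, for example through the tail of the skyrmion.

For $|f|\le f_\mathrm{max}$ with $\epsilon f_\mathrm{max}<v_-$, we have $0<\dot u\le v_++\epsilon f_\mathrm{max}$ on this band, and the proof of equation~(\ref{eq:absolute}) applies. A detector of any shape inside a sub-band of length $\ell_d$ is then silent between consecutive laps for at least
\begin{equation}
t_\mathrm{silent}=\frac{\ell-\ell_d}{v_++\epsilon f_\mathrm{max}}.
\label{eq:robust}
\end{equation}
For $\epsilon=0$ there is no restriction on the input. Pinning is tolerated as long as it leaves $A$ positive on the band. Even a lane with straight radial boundaries is sufficient: For constant $\eta$, a sector of angle $\varphi_0$ contains a band of length $\ell=R\,[\varphi_0-|g/\eta|\ln(r_+/r_-)]$ whenever this is positive.

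At temperature $T$, the timing becomes random. We define the spike times as the first arrivals at $u_d+nL$, so that Brownian recrossings of the detector boundary belong to the same spike. In Appendix D we prove that, for the pattern~(\ref{eq:pattern}) and $0<x<1$,
\begin{equation}
\fl\qquad
\mathrm{Prob}\left(t_{n+1}-t_n\le x\,t_\mathrm{ref}\right)\le4\exp\left[-\mathcal{N}\frac{(1-x)^2}{4x}\right],\qquad
\mathcal{N}=\frac{r_-^2}{R^2}\frac{\Delta}{k_BT}.
\label{eq:thermal}
\end{equation}
This holds for every input, even one that is chosen in response to the past motion of the skyrmion.

Noise could also return the skyrmion to the detector backwards. Let $\lambda=u_2-u_d-\ell_d$ be the distance from the detector to the end of the lane. For every input, the probability of such a return within a time $t$ after leaving the lane is at most
\begin{equation}
\frac{\mathcal{N}}{\mathrm{e}^{y}-1-y}\,\frac{t}{t_\mathrm{ref}},\qquad y=\mathcal{N}\frac{\lambda}{\ell}.
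\label{eq:back}
\end{equation}

To indicate the scales, we use the Thiele coefficients of reference~\cite{biskyrmion} for a ring with $R\approx400\,\mathrm{nm}$, $\ell=500\,\mathrm{nm}$ and $\Delta=10^{-19}\,\mathrm{J}$ (Appendix B). This gives $t_\mathrm{ref}=250\,\mathrm{ns}$ and a threshold of $j\Theta_\mathrm{SH}\approx0.4\,\mathrm{MA/cm^2}$. At $300\,\mathrm{K}$ we have $\mathcal{N}\approx19.5$. An interval shorter than $50\,\mathrm{ns}$ then has a probability below $10^{-6}$, whatever the input. For $\lambda=0.7\,\ell$, the bound~(\ref{eq:back}) is below $3\times10^{-5}\,t/t_\mathrm{ref}$.

Three limitations should be kept in mind. (i) The results are proved within the massless Thiele description. We have not performed micromagnetic simulations, and the numbers above are estimates, not a validated material design. (ii) In a real film, sufficiently large currents nucleate or destroy magnetic textures. `Any amplitude' refers to the range in which the ring holds one intact skyrmion, and residual coupling in the lane enters through equation~(\ref{eq:robust}). (iii) Our example is larger and slower than the biskyrmion device, which recovers within about $25\,\mathrm{ns}$. The refractory time decreases as $\ell^2$ at fixed $\Delta$, but the lane must remain wider than the skyrmion.

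\section{Conclusions}
We have predicted a skyrmion-based neuron whose refractory period cannot be overcome by a stronger input. It emits one spike of fixed duration per lap, resets while the current remains on, and fires tonically at a saturating rate. The Thiele model of the biskyrmion neuron admits neither an amplitude-independent refractory period nor tonic firing under constant current. The ring achieves both with a single skyrmion and without a bias current or feedback circuit.

The underlying principle is that a pattern aligned with the Hall lines separates the functional coordinate of a skyrmion from its motion across the track. As a result, the device obeys a standard neuron model exactly, and its parameters do not depend on the edge potential. The same construction may be useful for skyrmion delay lines and clocks.

\appendix
\section{LIF model with refractory period}
We choose lengths $a>c>0$ with $a+c+\ell=L$ and first consider the sharply bounded pattern
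\begin{equation}
(h,\chi)=\left\{
\begin{array}{ll}
(-\kappa u,\;1), & -c\le u<a,\\
(F_0,\;0), & a\le u<L-c.
\end{array}\right.
\label{eq:sharp}
\end{equation}
The potential is periodic if $F_0\ell=\Delta=\kappa(a^2-c^2)/2$. Equation~(\ref{eq:neuron}) is now solved piecewise. In the window it reads
\begin{equation}
\tau_m\dot u=-u+\frac{f(t)}{\kappa},\qquad\tau_m=\frac{\eta}{\kappa}.
\end{equation}
When $u$ reaches $a$, the input is disconnected for the time $t_\mathrm{ref}$ and one spike is emitted. The integration then restarts at $u=-c$. For all inputs $f\ge-\kappa c$, this is exactly the LIF model with threshold $a$, reset value $-c$ and absolute refractory period $t_\mathrm{ref}$~\cite{gerstner}. Stronger inhibition cannot push $u$ below $-c$, because the lane cannot be entered backwards. For constant $f>f_\mathrm{th}=\kappa a$,
\begin{equation}
t_\mathrm{ISI}=t_\mathrm{ref}+\tau_m\ln\frac{f+\kappa c}{f-\kappa a},\qquad
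\frac{t_\mathrm{ref}}{\tau_m}=\frac{2\ell^2}{a^2-c^2}.
\end{equation}
The geometry can thus set the ratio of the two time constants to any positive value.

A continuous pattern is obtained by averaging both functions in equation~(\ref{eq:sharp}) over $[u-w,u+w]$, with $0<w<\min(c,\ell)/2$. The averages are Lipschitz continuous, and $h$ keeps its zero mean. The function $\chi$ vanishes exactly on $[a+w,L-c-w]$, where $h=F_0$. Near $u=-c$, only positive values of $h$ are averaged. On $[-c+w,a-w]$ we still have $h=-\kappa u$, and on $[a-w,a+w]$ it increases strictly to $F_0$. Hence $h$ has exactly two zeros per period, and (D1)--(D3) hold with a lane of length $\ell-2w$.

\section{Parameters and radial confinement}
Reference~\cite{biskyrmion} uses $M_s=1.4\,\mathrm{MA/m}$, $d_z=3\,\mathrm{nm}$ and $\alpha=0.3$ and finds $D_0\approx14$ and $I_0\approx98\,\mathrm{nm}$. This gives $g=3.0\times10^{-13}\,\mathrm{kg/s}$ and $\eta=1.0\times10^{-13}\,\mathrm{kg/s}$. The pulse amplitude used there, $j\Theta_\mathrm{SH}=15\,\mathrm{MA/cm^2}$, corresponds to $f=4.8\,\mathrm{pN}$.

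We take the pattern~(\ref{eq:sharp}) with $a=1600\,\mathrm{nm}$, $c=400\,\mathrm{nm}$, $\ell=500\,\mathrm{nm}$, $\Delta=10^{-19}\,\mathrm{J}$ and $r_\pm=R\pm40\,\mathrm{nm}$. Then $R=398\,\mathrm{nm}$, $F_0=0.2\,\mathrm{pN}$, $v_0=2\,\mathrm{m/s}$, $\tau_m=1.2\,\mu\mathrm{s}$ and $f_\mathrm{th}=0.13\,\mathrm{pN}$. Measured perpendicular to the Hall lines, the lane is about $\ell\eta/\sqrt{g^2+\eta^2}\approx160\,\mathrm{nm}$ wide.

Equations~(\ref{eq:pattern}) and~(\ref{eq:polar}) give the radial motion,
\begin{equation}
\frac{g^2+\eta^2}{\eta}\,\dot r=F_\mathrm{rad}+\bm{F}_\mathrm{SOT}\cdot\bm{e}_r+\frac{r}{R}\left[\frac{g}{\eta}\,(2h+\chi f)-\frac{2V}{R}\right].
\label{eq:radial}
\end{equation}
For a purely azimuthal SOT force, the skyrmion stays confined if the restoring force at $r_\pm$ exceeds
\begin{equation}
\frac{r_+}{R}\,\max_u\left(\frac{|g|}{\eta}\,|2h+\chi f|+\frac{2|V|}{R}\right).
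\end{equation}
In our example, with $V(0)=0$, a restoring force of $4.8\,\mathrm{pN}$ suffices for $0\le f\le9f_\mathrm{th}$. While the skyrmion is in the lane, the SOT does not enter at all.

The amplitude restriction in the window can be removed as well. For a helicity between the Bloch and N\'eel values, the SOT force is rotated, which can compensate the skyrmion Hall effect~\cite{hall}. If $\bm{F}_\mathrm{SOT}\cdot\bm{e}_r=-(g/\eta)\,\bm{F}_\mathrm{SOT}\cdot\bm{e}_\varphi$, the SOT cancels from equation~(\ref{eq:radial}), while equation~(\ref{eq:neuron}) is unchanged. A restoring force of $2\,\mathrm{pN}$ then confines the skyrmion of our example for every $f(t)$.

\section{Hall lines for position-dependent coefficients}
We replace $\eta$ by a smooth, symmetric and positive definite tensor $\underline{\eta}(\bm{r})$. The azimuthal component of the Thiele equation becomes
\begin{equation}
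r\,\eta_{\varphi\varphi}\,(q\,\dot r+\dot\varphi)=F_\varphi,\qquad
q=\frac{g+\eta_{\varphi r}}{r\,\eta_{\varphi\varphi}}.
\end{equation}
We define the Hall lines as the solutions of $\mathrm{d}\varphi/\mathrm{d}r=-q$. Since $q$ is smooth and bounded, exactly one line passes through each point, and it extends from $r_-$ to $r_+$. Let $u/R$ be the angle at which this line meets the circle $r=R$.

The function $u$ is constant on Hall lines, so $\partial_ru=q\,\partial_\varphi u$. It increases by $L$ per lap because $q$ is periodic in $\varphi$. Moreover, $\partial_\varphi u>0$, because the solution of a scalar differential equation has a positive derivative with respect to its initial value. Therefore
\begin{equation}
\dot u=\partial_\varphi u\,(q\,\dot r+\dot\varphi)=\mu(\bm{r})\,F_\varphi,\qquad
\mu=\frac{\partial_\varphi u}{r\,\eta_{\varphi\varphi}}>0 .
\end{equation}
This is equation~(\ref{eq:general}), with $A=-\mu\,r^{-1}\partial_\varphi U$ and $Cf=\mu\,\bm{F}_\mathrm{SOT}\cdot\bm{e}_\varphi$.

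\section{Bounds at finite temperature}
We add to equation~(\ref{eq:thiele}) a random force with $\langle\xi_i(t)\xi_j(t')\rangle=2\eta k_BT\,\delta_{ij}\delta(t-t')$~\cite{schuette} and assume that the edges still confine the skyrmion. The matrix acting on $\bm{v}$ is a multiple of a rotation, so the noise in the position is isotropic. The It\^o correction to equation~(\ref{eq:identity}) is then proportional to $\nabla^2u$, which vanishes because $\varphi$ and $\ln r$ are harmonic. Thus
\begin{equation}
\fl\qquad
\mathrm{d}u=\frac{h+\chi f}{\eta}\,\mathrm{d}t+\sqrt{2\mathcal{D}_t}\,\mathrm{d}W,\qquad
\mathcal{D}_t=\frac{R^2}{r(t)^2}\frac{k_BT}{\eta}\le\mathcal{D}\equiv\frac{R^2}{r_-^2}\frac{k_BT}{\eta},
\end{equation}
where $W$ is a Wiener process. Note that $\mathcal{N}=\ell v_0/\mathcal{D}$. The input may depend on the past but not on the future of the noise.

We use test functions whose derivative vanishes wherever the input acts. Their first derivatives are locally Lipschitz continuous, which is sufficient for It\^o's formula~\cite{karatzas}.

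\emph{Forward passage.} Let $[u_a,u_a+d]$ be part of a lane. We start the clock at a stopping time at which $u\le u_a$, and let $\tau$ be the time needed to reach $u_a+d$. For $k>0$, we set $p=v_0k+\mathcal{D}k^2$ and $k'=k+v_0/\mathcal{D}$, and define
\begin{equation}
\Phi(z)=\frac{k'\mathrm{e}^{kz}+k\,\mathrm{e}^{-k'z}}{k+k'}\quad(z\ge0),\qquad\Phi(z)=1\quad(z\le0).
\end{equation}
Then $\Phi(0)=1$ and $\Phi'(0)=0$. For $z>0$, we have $\Phi''>0$ and $v_0\Phi'+\mathcal{D}\Phi''=p\,\Phi$.

With $z=u-u_a$, the drift of $\mathrm{e}^{-pt}\Phi(z)$ is $-p\,\mathrm{e}^{-pt}$ for $z<0$ and $\mathrm{e}^{-pt}(\mathcal{D}_t-\mathcal{D})\Phi''$ for $0<z<d$. Neither expression is positive, and neither contains $f$. Stopped at $\tau$, this process is therefore a bounded supermartingale. Optional stopping gives, conditionally on the past,
\begin{equation}
\left\langle\mathrm{e}^{-p\tau}\right\rangle\le\frac{1}{\Phi(d)}\le2\,\mathrm{e}^{-kd},
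\end{equation}
where the second step uses $k'\ge k$.

We apply this first to $[u_d,u_2]$, starting at the spike, and then to $[u_1+L,u_d+L]$, starting on arrival at $u_2$. The two times add up to $t_{n+1}-t_n$ and the two lengths to $\ell$. Hence $\langle\mathrm{e}^{-p(t_{n+1}-t_n)}\rangle\le4\,\mathrm{e}^{-k\ell}$, and Markov's inequality yields
\begin{equation}
\mathrm{Prob}(t_{n+1}-t_n\le t)\le4\exp\left[\mathcal{D}k^2t-k(\ell-v_0t)\right].
\end{equation}
Choosing $t=x\,t_\mathrm{ref}$ and $k=(\ell-v_0t)/(2\mathcal{D}t)$ gives equation~(\ref{eq:thermal}).

\emph{Backward passage.} We start at $u=u_2$ and set $z=u_2-u$ and $k_0=v_0/\mathcal{D}$. Let $\Psi(z)=\mathrm{e}^{k_0z}-1-k_0z$ for $z\ge0$ and $\Psi(z)=0$ otherwise. The drift of $\Psi(z)$ vanishes for $z<0$. For $0<z<\lambda$, it is
\begin{equation}
-v_0\Psi'+\mathcal{D}_t\Psi''\le-v_0k_0\left(\mathrm{e}^{k_0z}-1\right)+\mathcal{D}k_0^2\,\mathrm{e}^{k_0z}=v_0k_0 .
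\end{equation}
We stop the process at time $t$ or on reaching $z=\lambda$, whichever occurs first. Then $\langle\Psi\rangle\le v_0k_0t$. Since $\Psi\ge0$, the probability of reaching $z=\lambda$ by time $t$ is at most $v_0k_0t/\Psi(\lambda)$. With $v_0k_0=\mathcal{N}/t_\mathrm{ref}$ and $k_0\lambda=y$, this is the bound~(\ref{eq:back}).

\section*{Data availability}
No experimental or simulation data were generated. All numerical values follow from the formulas and parameters in the text.

\end{document}
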